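\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exas}[lma]{Examples}
\newtheorem{qst}[lma]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bdd}{\mathcal{B}}
\newcommand{\Fp}{F^p_\lambda}
\newcommand{\id}{\mathrm{id}}
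\newcommand{\eps}{\varepsilon}

\title{Algebraic rigidity of $L^p$-operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47L10; Secondary 22A22, 37A20, 46B03}
\keywords{$L^p$-operator algebra, \'etale groupoid, Morita equivalence, crossed product, Cuntz algebra}

\begin{document}

\begin{abstract}
Let $p\in[1,\infty)\setminus\{2\}$. We prove that two minimal, topologically principal, Hausdorff, \'etale groupoids with compact unit spaces are equivalent if and only if their reduced $L^p$-operator algebras are Morita equivalent as abstract complex algebras. Without minimality, the groupoids are equivalent over dense open invariant sets. Earlier rigidity theorems for these algebras concern isometric or contractive maps, whereas we assume nothing about norms.

It follows that two Cantor minimal systems have isomorphic $L^p$-crossed products exactly when they are flip conjugate. It also follows that the $L^p$-Cuntz algebra $\cO_2^p$ is not isomorphic, nor even Morita equivalent, to its tensor square or to its Cuntz splice.
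\end{abstract}

\maketitle

\section{Introduction}

An \emph{$L^p$-operator algebra} is a Banach algebra that can be realized isometrically by operators on an $L^p$-space. The examples studied most are Phillips' $L^p$-Cuntz algebras $\cO_d^p$ and reduced crossed products $\Fp(G,X)$ \cite{Phi12,Phi13}. Both are instances of the reduced algebra $\Fp(\cG)$ of an \'etale groupoid $\cG$, introduced by Gardella and Lupini \cite{GL17}. For $p=2$ this is the reduced groupoid $C^*$-algebra, which often retains little of $\cG$.

Choi, Gardella and Thiel \cite{CGT24} discovered that much more is retained when $p\neq2$. For topologically principal, Hausdorff, \'etale groupoids with compact unit spaces, they showed that an \emph{isometric} isomorphism $\Fp(\cG)\cong\Fp(\cH)$ forces $\cG\cong\cH$. They deduced that topologically free actions with isometrically isomorphic crossed products are continuously orbit equivalent, and that the tensor powers of $\cO_2^p$ are pairwise not isometrically isomorphic. Their theorem has been extended to twisted groupoids \cite{HO23} and to all Hausdorff ample groupoids \cite{GPT25}. There are companion results for $\ell^1$-crossed products \cite{GR26} and, earlier, for Roe algebras \cite{CL18}. Gardella and Gundelach \cite{GG26} studied contractive homomorphisms, and proved that there is no unital one from $\cO_2^p\otimes^p\cO_2^p$ to $\cO_2^p$.

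All of these results use the exact value of the norm. They rest on Lamperti's description of the isometries of $L^p$, through which $C(\cG^{(0)})$ is recognized as the span of the hermitian elements. Even an inner automorphism usually fails to preserve this subalgebra. So they leave open whether the rigidity belongs to the algebra or only to its norm. Our main result shows that it belongs to the algebra.

\begin{thmintro}[See Theorem~\ref{thm:main} and Corollary~\ref{cor:minimal}]\label{thmA}
Let $p\in[1,\infty)\setminus\{2\}$, and let $\cG$ and $\cH$ be topologically principal, Hausdorff, \'etale groupoids with compact unit spaces. If $\Fp(\cG)$ and $\Fp(\cH)$ are isomorphic, or just Morita equivalent, as complex algebras, then $\cG$ and $\cH$ have equivalent restrictions to dense open invariant subsets of their unit spaces.

If $\cG$ and $\cH$ are minimal, then $\Fp(\cG)$ and $\Fp(\cH)$ are Morita equivalent if and only if $\cG$ and $\cH$ are equivalent.
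\end{thmintro}

No amenability or countability is assumed. That equivalent groupoids have Morita equivalent algebras is a recent theorem of Chung, Delf\'in and Wang \cite{CDW26}, and our contribution is the converse. The conclusion of Theorem~\ref{thmA} differs from the isometric one in two ways, and both are unavoidable. One cannot omit the passage to dense open sets, and isomorphic algebras can come from non-isomorphic minimal groupoids; see Examples~\ref{exa:sharp}.

For minimal, topologically free actions of finitely generated groups, Theorem~\ref{thmA} shows that the abstract algebra $\Fp(G,X)$ determines $G$ up to quasi-isometry. When the unit spaces are totally disconnected, we also characterize isomorphism of the algebras (Theorem~\ref{thm:ample}). For the integers this gives a complete answer.

\begin{thmintro}[See Theorem~\ref{thm:flip}]
Let $p\in[1,\infty)\setminus\{2\}$. Two minimal homeomorphisms of the Cantor set are flip conjugate if and only if their reduced $L^p$-crossed products are isomorphic as complex algebras.
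\end{thmintro}

For $p=2$, the corresponding relation is strong orbit equivalence \cite{GPS95}, which is far coarser.

Phillips asked whether Elliott's isomorphism $\cO_2\otimes\cO_2\cong\cO_2$ has an $L^p$-version. Isometric isomorphisms were excluded in \cite{CGT24}, and we exclude all others.

\begin{thmintro}[See Theorem~\ref{thm:cuntz}]
Let $p\in[1,\infty)\setminus\{2\}$, and let $c_1,\dots,c_m$ and $d_1,\dots,d_n$ be integers greater than one. Then
\[
\cO^p_{c_1}\otimes^p\cdots\otimes^p\cO^p_{c_m}
\quad\text{and}\quad
\cO^p_{d_1}\otimes^p\cdots\otimes^p\cO^p_{d_n}
\]
are Morita equivalent if and only if $m=n$ and the two lists agree up to order. In particular, the complex algebras $\cO_2^p$ and $\cO_2^p\otimes^p\cO_2^p$ are not isomorphic.
\end{thmintro}

The proof of Theorem~\ref{thmA} compares the two commutative subalgebras locally, and has three analytic ingredients. First, bounded representations of $C(X)$ on $\ell^p$ are atomic, and Baire's theorem makes one atom vary continuously over an open set. This gives an approximate intertwiner, but with estimates only on basis vectors. Second, an extremal argument shows that every isomorphism is almost contractive on a suitable right ideal. Third, a probabilistic argument upgrades estimates on basis vectors to norm estimates for almost contractive maps. The first and third steps fail for $p=2$.

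The resulting local maps are approximate versions of the realizable partial homeomorphisms of \cite{CGT24}, which go back to Renault's normalizers \cite{Ren08}. The general plan of locating one subalgebra inside another through large matrix coefficients is familiar from Popa's intertwining technique \cite{Pop06} and from the rigidity theory of Roe algebras \cite{SW13}.

\section{Local structure of reduced groupoid algebras}

Throughout the paper, $p\in[1,\infty)\setminus\{2\}$ is fixed, and groupoids are locally compact, Hausdorff and \'etale. In Sections~2--4, $\cG$ and $\cH$ are topologically principal groupoids with compact unit spaces $X$ and $Y$, and
\[
A=\Fp(\cG),\qquad B=\Fp(\cH).
\]
We call a unit \emph{free} if its isotropy group is trivial. Topological principality means that the free points are dense. In this section we show that, near a free point, each element of $A$ is close to a multiple of an isometry.

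\begin{pgr}
We use the following facts from \cite[Section~4]{CGT24}. For $x\in X$, put $\cG x=\dom^{-1}(x)$. Left convolution defines representations $\lambda_x$ of $C_c(\cG)$ on $\ell^p(\cG x)$, and $A$ is the closure of $C_c(\cG)$ acting on their direct sum $\ell^p(\cG)$. Each $a\in A$ is determined by a function in $C_0(\cG)$, also denoted by $a$, and $a\delta_x$ is the restriction of this function to $\cG x$. For $\gamma\in\cG$, the vector $a\delta_\gamma$ is the right translate of $a\delta_{\ran(\gamma)}$ by $\gamma$.

A bounded function $f$ on a subset of $X$ is extended by zero, and acts on $\ell^p(\cG)$ as multiplication by $f\circ\ran$. This agrees with the inclusion $C(X)\subseteq A$, and gives a contractive idempotent $1_U\in\Bdd(\ell^p(\cG))$ for each $U\subseteq X$. For an open bisection $S$, we write $\beta_S\colon\dom(S)\to\ran(S)$ for the associated homeomorphism. On $C_c(S)$, the norm of $A$ is the supremum norm. Supports of functions are closed supports.
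\end{pgr}

\begin{lma}\label{lma:columns}
Let $a\in A$, and let $D\subseteq X$ be dense.
\begin{enumerate}
\item The function $x\mapsto\|a\delta_x\|$ is continuous on $X$.
\item We have $\|a\|=\sup_{x\in D}\|\lambda_x(a)\|$.
\item If $D$ is open and invariant, then $\|a\|=\sup\{\|fa\|: f\in C_c(D),\ \|f\|\le1\}$.
\end{enumerate}
\end{lma}
\begin{proof}
For $a\in C_c(\cG)$, the sum of $|a|^p$ over $\cG x$ is continuous in $x$, and (1) follows by uniform approximation. The vectors $b\delta_x$, for $b\in A$, are dense in $\ell^p(\cG x)$. By (1), an inequality $\|ab\delta_x\|>c\|b\delta_x\|$ persists near $x$, and this gives (2). In (3), if $x\in D$, then $f$ can be chosen equal to $1$ on any given finite subset of $\ran(\cG x)$. So (3) follows from (2).
\end{proof}

\begin{lma}\label{lma:local}
Let $x\in X$ be free, let $a\in A$, and let $\eps>0$. The following hold for all sufficiently small open neighborhoods $U$ of $x$.
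\begin{enumerate}
\item For all $\xi\in1_U\ell^p(\cG)$, we have $\big|\|a\xi\|-\|a\delta_x\|\,\|\xi\|\big|\le\eps\|\xi\|$.
\item We have $\|1_Ua1_U-a(x)1_U\|\le\eps$.
\item If $a\delta_x\neq0$, there is $w\in A$ with $wa1_U=1_U$ and $\|w\|\le(1+\eps)/\|a\delta_x\|$.
\end{enumerate}
\end{lma}
\begin{proof}
For (1) and (2) we may assume that $a\in C_c(\cG)$. Let $\gamma_0=x,\gamma_1,\dots,\gamma_n$ enumerate $\{x\}\cup(\supp(a)\cap\cG x)$. These arrows have distinct ranges, since $x$ is free. Choose open bisections $S_k\ni\gamma_k$ with pairwise disjoint ranges and with $S_0\subseteq X$. The compact set $\supp(a)\setminus\bigcup_kS_k$ misses $\cG x$. Hence, for small $U$, it misses $\dom^{-1}(U)$, and $U\subseteq\dom(S_k)$ for all $k$.

Left translation by $S_k$ is an isometry $T_k\colon1_U\ell^p(\cG)\to\ell^p(\cG)$, and these isometries have disjointly supported images. Thus $T=\sum_ka(\gamma_k)T_k$ is $\|a\delta_x\|$ times an isometry, and $1_UT$ is $a(x)$ times the identity. By continuity of the function $a$, we have $\|(a-T)1_U\|\to0$ as $U$ shrinks. This proves (1) and (2).

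For (3), choose distinct $\gamma_1,\dots,\gamma_n\in\cG x$ and a unit vector $(c_k)$ in the dual of $\ell^p_n$ such that $\tau=\sum_kc_ka(\gamma_k)$ is real and exceeds $(1+\eps)^{-1/2}\|a\delta_x\|$. Choose open bisections $S_k\ni\gamma_k$ with disjoint ranges, and $m_k\in C_c(S_k^{-1})$ with $\|m_k\|=m_k(\gamma_k^{-1})=1$. Then $b=\sum_kc_km_k$ satisfies $(ba)(x)=\tau$ and
\[
\|b\xi\|\le\sum_k|c_k|\,\|1_{\ran(S_k)}\xi\|\le\|\xi\|
\]
for all $\xi$. By (2), there is a contraction $f\in C(X)$, equal to $1$ near $x$, such that $d=f(\tau^{-1}ba-1)f$ is small enough for $1+d$ to have an inverse of norm at most $(1+\eps)^{1/2}$. Set $w=\tau^{-1}(1+d)^{-1}fb$. If $f=1$ on $U$, then
\[
wa1_U=(1+d)^{-1}(d+f^2)1_U=1_U.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:automatic}
Every algebra isomorphism from $A$ onto a Banach algebra is bounded and has a bounded inverse.
\end{cor}
\begin{proof}
If $a\neq0$, then $a\delta_x\ne0$ for some free point $x$. With $w$ as in Lemma~\ref{lma:local}(3), the element $1-wa$ annihilates $\delta_x$, so it is not invertible. Hence $A$ has zero Jacobson radical. By Johnson's theorem \cite{Joh67}, all complete algebra norms on such an algebra are equivalent.
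\end{proof}

\section{Bounded representations of $C(X)$ on $\ell^p$-spaces}

This section contains the two arguments that use $p\neq2$, namely Proposition~\ref{prp:atomic} and Lemma~\ref{lma:random}.

\begin{pgr}\label{pgr:borel}
Let $I$ be a set, and let $\pi\colon C(X)\to\Bdd(\ell^p(I))$ be a bounded homomorphism, not necessarily unital. Since $\ell^p(I)$ is weakly sequentially complete, $\pi$ is given by a spectral measure; apply \cite[Theorem~XVII.2.5]{DS71} on the image of $\pi(1)$. That is, $\pi$ extends with the same norm to a homomorphism on the bounded Borel functions, and for each $\xi$ the map $E\mapsto\pi(1_E)\xi$ is countably additive in norm and weakly regular.

We write $P_x=\pi(1_{\{x\}})$. By regularity, $P_x\xi$ is the weak limit of $\pi(h)\xi$, where $h\in C(X)$ satisfies $0\le h\le1$ and $h(x)=1$, and the support of $h$ shrinks to $x$. In particular,
\begin{equation}\label{eq:liminf}
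\|P_x\xi\|\le\liminf_h\|\pi(h)\xi\|.
\end{equation}
\end{pgr}

We regard the next result as Banach space folklore; see \cite{MT68} for related results when $p=1$. Here is a short proof.

\begin{prp}\label{prp:atomic}
In the situation of Paragraph~\ref{pgr:borel}, we have $\pi(1)\xi=\sum_{x\in X}P_x\xi$ for every $\xi\in\ell^p(I)$, with unconditional convergence in norm.
\end{prp}
\begin{proof}
By countable additivity, the set $D=\{x:P_x\xi\ne0\}$ is countable, and the sum converges to $\pi(1_D)\xi$. Suppose that $\pi(1_{X\setminus D})\xi\neq0$, and let $\zeta$ be its normalization. Then $\pi(1)\zeta=\zeta$, and $P_x\zeta=0$ for all $x$. With $M=\|\pi\|\geq 1$, every Borel function $u\colon X\to\TT$ satisfies
\begin{equation}\label{eq:unimodular}
M^{-1}\le\|\pi(u)\zeta\|\le M.
\end{equation}
We construct Borel functions $z_n$ such that $|z_n|=\sqrt n$ everywhere and
\begin{equation}\label{eq:growth}
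\tfrac12M^{-p}\,n\le\|\pi(z_n)\zeta\|^p\le2M^p\,n.
\end{equation}

Take $z_1=1$. Given $z_n$, set $u=iz_n/\sqrt n$, and let $J\subseteq I$ be finite. The complex measures $E\mapsto(\pi(u1_E)\zeta)(j)$, for $j\in J$, are regular and vanish on points, so they are nonatomic. Lyapunov's convexity theorem gives a Borel function $r_J\colon X\to\{\pm1\}$ such that $\pi(ur_J)\zeta$ vanishes on $J$. These vectors are uniformly bounded, and therefore
\[
\|\pi(z_n+ur_J)\zeta\|^p-\|\pi(z_n)\zeta\|^p-\|\pi(ur_J)\zeta\|^p\longrightarrow0
\]
as $J$ increases. Also $|z_n+ur_J|^2=n+1$. By \eqref{eq:unimodular}, we can take $z_{n+1}=z_n+ur_J$ for large $J$.

Applying \eqref{eq:unimodular} to $z_n/\sqrt n$ shows that $\|\pi(z_n)\zeta\|^p$ lies between $M^{-p}n^{p/2}$ and $M^pn^{p/2}$. Since $p\ne2$, this contradicts \eqref{eq:growth} for large $n$.
\end{proof}

When $\pi$ takes values in $B$, we can follow one atom over an open subset of $Y$. The minimal closed set in the proof is the usual device from the theory of upper semicontinuous set-valued maps. It allows us to avoid countability assumptions.

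\begin{prp}\label{prp:baire}
Let $\pi\colon C(X)\to B$ be an injective bounded homomorphism, let $U\subseteq X$ be nonempty and open, and let $0<\eta<1$. Then there are $h\in C_c(U)$, a nonempty open set $O\subseteq Y$, and a continuous map $\theta\colon O\to X$ such that $v=\pi(h)$ satisfies $v\delta_y\neq0$ and
\begin{equation}\label{eq:eigen}
\|\pi(f)v\delta_y-f(\theta(y))v\delta_y\|\le\eta\,\|f\|\,\|v\delta_y\|
\end{equation}
for all $y\in O$ and $f\in C(X)$.
\end{prp}
\begin{proof}
We let $B$ act on $\ell^p(\cH)$. Fix a nonzero $f_0\in C_c(U)$. The set of $y\in Y$ with $\pi(f_0)\delta_y\ne0$ is nonempty and open. For each such $y$, Proposition~\ref{prp:atomic} gives $x\in U$ with $P_x\delta_y\neq0$. By Baire's theorem, there is $c>0$ such that the closure of
\[
T=\{y\in Y:\|P_x\delta_y\|>c\text{ for some }x\in U\}
\]
contains a nonempty open set $O_1$.

For $n\ge0$, let $\Gamma_n$ be the set of $(y,x_1,\dots,x_n)\in Y\times X^n$ such that
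\[
\|\pi(f)\delta_y\|\le\tfrac12c\eta\|f\|\quad\text{for all $f\in C(X)$ vanishing at $x_1,\dots,x_n$.}
\]
It suffices to test functions that vanish on a neighborhood of these points. Hence $\Gamma_n$ is closed, by Lemma~\ref{lma:columns}(1). Its projection $Z_n\subseteq Y$ is then closed as well, and $\bigcup_nZ_n=Y$ by Proposition~\ref{prp:atomic}. By \eqref{eq:liminf},
\begin{equation}\label{eq:atomlisted}
(y,x_1,\dots,x_n)\in\Gamma_n\ \text{ and }\ \|P_x\delta_y\|>c\quad\Longrightarrow\quad x\in\{x_1,\dots,x_n\}.
\end{equation}

By Baire's theorem again, there is a least $n$ such that $Z_n$ contains a nonempty open subset of $O_1$. Since $T\cap Z_0=\emptyset$, we have $n\ge1$. Choose a nonempty open set $O_2\subseteq O_1$ with $\overline{O_2}\subseteq Z_n\setminus Z_{n-1}$. Compactness and Zorn's lemma give a closed set $\Gamma\subseteq\Gamma_n$ that is minimal among those with projection $\overline{O_2}$. If $\Gamma'\subseteq\Gamma$ is nonempty and relatively open, then $\Gamma\setminus\Gamma'$ projects onto a proper closed subset of $\overline{O_2}$. So the projection of $\Gamma'$ contains a nonempty open subset of $Y$.

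Pick $(y^0,x^0_1,\dots,x^0_n)\in\Gamma$ with $y^0\in T\cap O_2$. The points $x^0_j$ are distinct, because $y^0\notin Z_{n-1}$. By \eqref{eq:atomlisted}, there is $k$ with $x^0_k\in U$ and $\|P_{x^0_k}\delta_{y^0}\|>c$. By \eqref{eq:liminf}, there is $h\in C_c(U)$ with $0\le h\le1$ such that $\|\pi(h)\delta_{y^0}\|>c$ and $x^0_j\notin\supp(h)$ for $j\ne k$. Put $v=\pi(h)$ and
\[
\Gamma'=\{(y,x_1,\dots,x_n)\in\Gamma:\|v\delta_y\|>c,\text{ and }x_j\notin\supp(h)\text{ for }j\neq k\}.
\]
This set is nonempty and relatively open. Let $O$ be a nonempty open subset of its projection. For $(y,x_1,\dots,x_n)\in\Gamma'$ and $f\in C(X)$, the function $(f-f(x_k))h$ vanishes at every $x_j$ and has norm at most $2\|f\|$. Hence \eqref{eq:eigen} holds with $\theta(y)=x_k$.

For a given $y\in O$, at most one value of $\theta(y)$ satisfies \eqref{eq:eigen} for all $f$. Indeed, given two, a contraction $f$ taking the values $1$ and $-1$ at them would yield $2\le2\eta$. The graph of $\theta$ is therefore defined by the inequalities \eqref{eq:eigen}, so it is closed in $O\times X$. Since $X$ is compact, $\theta$ is continuous.
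\end{proof}

For $p>1$, estimates on basis vectors do not in general control operator norms. The next lemma shows that they do for almost contractive maps. It is in the spirit of the stability theory for isometries of $L^p$ (see \cite{Als83}), but we prove it directly.

\begin{lma}\label{lma:random}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $V,V'\colon\ell^p(I)\to\ell^p(J)$ and $W\colon\ell^p(J)\to\ell^p(I)$ be operators of norm at most $1+\eta$, with $WV=\id$ and $\|(V-V')\delta_i\|\le\eta$ for all $i\in I$. Then $\|V-V'\|\le\eps$.
\end{lma}
\begin{proof}
For $p=1$, take $\eta=\eps$. Assume that $p>1$ and $\eta\le1$. Let $\omega$ be a random variable that equals $2$ with probability $t=(1+2^{p-1})^{-1}$, and equals $-1$ otherwise. Then
\[
\EE\big[\omega|\omega|^{p-2}\big]=0,\qquad\text{while}\qquad m:=\EE[\omega]=3t-1\neq0
\]
because $p\ne2$.

Let $\xi\in\ell^p(I)$ be a finitely supported unit vector, and let $\omega_i$ be independent copies of $\omega$. Define $\zeta(i)=\omega_i\xi(i)$ and $\zeta^*(i)=|\zeta(i)|^{p-2}\overline{\zeta(i)}$ on the support of $\xi$, and extend both by zero. Then $1\le\|\zeta\|\le2$, the functional $\zeta^*$ has norm $\|\zeta\|^{p-1}$, and $\EE[\zeta(j)\zeta^*(i)]=0$ for $i\ne j$. The diagonal entries of $W(V+V')$ are within $2\eta$ of $2$, so
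\[
(2-2\eta)\,\EE\|\zeta\|^p\le\operatorname{Re}\EE\langle W(V+V')\zeta,\zeta^*\rangle
\le(1+\eta)\,\EE\big[\|(V+V')\zeta\|\,\|\zeta\|^{p-1}\big].
\]
Consider the nonnegative random variable $\Delta=2(1+\eta)-\|(V+V')\zeta\|/\|\zeta\|$. The last estimate gives
\[
\EE[\Delta]\le\EE\big[\Delta\|\zeta\|^p\big]\le6\eta\,\EE\|\zeta\|^p\le6\cdot2^p\eta.
\]
Thus $\Delta\le\sqrt\eta$ outside an event of probability at most $6\cdot2^p\sqrt\eta$. When $\Delta\le\sqrt\eta$, uniform convexity of $\ell^p(J)$ gives $\|(V-V')\zeta\|\le\kappa(\eta)$, where the function $\kappa$ depends only on $p$ and tends to $0$ with $\eta$. In all cases $\|(V-V')\zeta\|\le8$. Since $\EE[\zeta]=m\xi$, we conclude that
\[
|m|\,\|(V-V')\xi\|\le\EE\|(V-V')\zeta\|\le\kappa(\eta)+48\cdot2^p\sqrt\eta.\qedhere
\]
\end{proof}

\section{Isomorphisms onto full corners}

An idempotent $e$ in a unital algebra is \emph{full} if it generates the whole algebra as a two-sided ideal. In this section we fix a full idempotent $e\in B$ and an algebra isomorphism
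\[
\varphi\colon A\to eBe.
\]
By Corollary~\ref{cor:automatic}, $M=\|\varphi\|$ is finite. Our goal is to intertwine $\varphi(C(X))$ approximately into $C(Y)$ over some open set.

To apply Lemma~\ref{lma:random}, we need to replace $M$ by a constant close to $1$. As in James' distortion theorem \cite{Jam64}, we do so by working near a place where the norm is almost attained.

\begin{prp}\label{prp:extremal}
Let $\Omega\subseteq Y$ be nonempty, open and invariant, and let $\eta>0$. Then there are a nonempty open set $U\subseteq X$ and elements $s,t\in A$ of norm at most $1+\eta$ such that $ts1_U=1_U$, $\varphi(s)=\varphi(s)1_\Omega$, and
\[
\|\varphi(sc)\xi\|\le(1+\eta)^2\|c\|\,\|\xi\|
\]
for all $c\in A$ and $\xi\in e\ell^p(\cH)$.
\end{prp}
\begin{proof}
The idempotent $1_\Omega$ commutes with $B$, and its image is the direct sum of the spaces $\ell^p(\cH y)$ for $y\in\Omega$. The space $E=e1_\Omega\ell^p(\cH)$ is nonzero because $e$ is full. Set
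\[
K=\sup\{\|\varphi(a)|_E\|:a\in A,\ \|a\|\le1\}\in[1,M].
\]
The vectors $b\delta_y$, for $b\in eB$, are dense in $e\ell^p(\cH y)$. Hence there are a contraction $a\in A$, an element $b\in eB$ and a point $y\in\Omega$ with
\[
\|\varphi(a)b\delta_y\|>\tfrac{K}{1+\eta}\|b\delta_y\|.
\]
By Lemma~\ref{lma:columns}(1), we may take $y$ to be free. Applying Lemma~\ref{lma:local}(1) to $\varphi(a)b$ and to $b$, we find an open set $O$ with $y\in O\subseteq\Omega$ and
\begin{equation}\label{eq:attained}
\|\varphi(a)b\zeta\|\ge\tfrac{K}{1+\eta}\|b\zeta\|\qquad\text{for all }\zeta\in1_O\ell^p(\cH).
\end{equation}

Choose $g\in C_c(O)$ with $g(y)=1$, so that $bg\ne0$. Since $e$ is full, there is $b'\in B$ with $bgb'e\ne0$. This element lies in $eBe$, so it equals $\varphi(s_0)$ for some nonzero $s_0\in A$. We have $\varphi(s_0)=\varphi(s_0)1_\Omega$, because $g=g1_\Omega$. For $c\in A$ and $\xi\in E$, the vector $\varphi(s_0c)\xi$ has the form $b\zeta$ with $\zeta\in1_O\ell^p(\cH)$. Using \eqref{eq:attained} and then the definition of $K$, we get
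\[
\tfrac{K}{1+\eta}\|\varphi(s_0c)\xi\|\le\|\varphi(as_0c)\xi\|\le K\|s_0c\|\,\|\xi\|.
\]
The constant $K$ cancels. Since $\varphi(s_0c)=\varphi(s_0c)1_\Omega$, it follows that
\begin{equation}\label{eq:cancel}
\|\varphi(s_0c)\xi\|\le(1+\eta)\|s_0c\|\,\|\xi\|\qquad\text{for all }c\in A,\ \xi\in e\ell^p(\cH).
\end{equation}

Choose a free point $x\in X$ with $s_0\delta_x\neq0$, and rescale $s_0$ so that $\|s_0\delta_x\|=1$. By Lemma~\ref{lma:local}(1), there is $h\in C(X)$ with $h(x)=1$ such that $s=s_0h$ has norm at most $1+\eta$. Lemma~\ref{lma:local}(3), applied to $s$, provides $t$ and $U$. The required estimate is \eqref{eq:cancel} with $hc$ in place of $c$.
\end{proof}

It is essential in the next theorem that the bound on $v$ and $w$ is independent of~$\eps$.

\begin{thm}\label{thm:intertwiner}
Let $\Omega\subseteq Y$ be nonempty, open and invariant, and let $\eps>0$. Then there are a nonempty open set $O\subseteq\Omega$, a continuous map $\theta\colon O\to X$, and elements $v\in eB$ and $w\in Be$ of norm at most $4M$, such that
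\[
wvg=g\qquad\text{and}\qquad\|\varphi(f)vg-v(f\circ\theta)g\|\le\eps\|f\|\,\|g\|
\]
for all $f\in C(X)$ and $g\in C_c(O)$.
\end{thm}
\begin{proof}
Let $\eta\in(0,1)$ be small, in a way that will depend only on $\eps$, $M$ and $p$. Take $s$, $t$ and $U$ from Proposition~\ref{prp:extremal}. Then take $v=\varphi(h)$, $O$ and $\theta$ from Proposition~\ref{prp:baire}, applied to $\varphi|_{C(X)}$, $U$ and $\eta$. Since $h\in C_c(U)$, we have
\begin{equation}\label{eq:ts}
\varphi(t)\varphi(sf)v=\varphi(f)v\qquad\text{for all }f\in C(X).
\end{equation}
In particular $\varphi(s)v\delta_y\ne0$ for $y\in O$, and so $O\subseteq\Omega$.

Choose a free point $y_0\in O$, and rescale $v$ so that $\|\varphi(s)v\delta_{y_0}\|=1$. This does not affect \eqref{eq:eigen} or \eqref{eq:ts}. By Lemma~\ref{lma:local}, after shrinking $O$ we have $\|\varphi(s)v1_O\|\le1+\eta$, and there is $w_0\in B$ with $\|w_0\|\le1+\eta$ and $w_0\varphi(s)v1_O=1_O$. By \eqref{eq:ts}, we also have $\|v1_O\|\le4M$.

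For $u\in C(X,\TT)$, define
\[
V_u=\varphi(su)\,v\,(\bar u\circ\theta)\colon1_O\ell^p(\cH)\to\ell^p(\cH).
\]
Then $W=1_Ow_0$ is a left inverse of $V_1$. By \eqref{eq:ts}, we have $V_u=\varphi(sut)V_1(\bar u\circ\theta)$. The image of $V_1$ lies in $e\ell^p(\cH)$, so Proposition~\ref{prp:extremal} gives $\|V_u\|\le(1+\eta)^4$. If $\gamma\in\cH$ has range $y\in O$, then \eqref{eq:eigen} gives
\[
\|(V_u-V_1)\delta_\gamma\|=\big\|\varphi(s)\big(\varphi(u)v-u(\theta(y))v\big)\delta_y\big\|\le8M^2\eta.
\]
For small enough $\eta$, Lemma~\ref{lma:random} therefore yields $\|V_u-V_1\|\le\eps/(4M)$ for all $u$. Multiply by $\varphi(t)$ on the left and by $u\circ\theta$ on the right. Using \eqref{eq:ts}, we get
\[
\|\varphi(u)v1_O-v(u\circ\theta)\|\le\eps/2.
\]
Every contraction in $C(X)$ is half the sum of four functions in $C(X,\TT)$. Hence $\|\varphi(f)v1_O-v(f\circ\theta)\|\le\eps\|f\|$ for all $f\in C(X)$.

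Finally, set $w=w_0\varphi(s)$. Choose a contraction $g_0\in C_c(O)$ that equals $1$ on a nonempty open set. Replace $O$ by that set and $v$ by $vg_0$.
\end{proof}

\section{Algebraic rigidity of reduced groupoid algebras}

We now assemble the local maps from Theorem~\ref{thm:intertwiner} into an equivalence of groupoids. The two groupoids play symmetric roles, so we change notation. For $i=1,2$, let $\cG_i$ be a topologically principal groupoid with compact unit space $X_i$, and let $A_i=\Fp(\cG_i)$. We write $\cR_n$ for the full equivalence relation on $\{1,\dots,n\}$, and identify $M_n(A_i)$ with $\Fp(\cG_i\times\cR_n)$.

\begin{pgr}
Two groupoids are \emph{equivalent} if they are the restrictions of one groupoid $\cL$ to two complementary open subsets of $\cL^{(0)}$, each of which meets every orbit. This is the linking groupoid form of the definition in \cite{MRW87}. The unital complex algebras $A_1$ and $A_2$ are \emph{Morita equivalent} if $A_1\cong eM_n(A_2)e$ for some $n$ and some full idempotent $e$.

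Assume, until the end of the proof of Theorem~\ref{thm:main}, that $A_1$ and $A_2$ are Morita equivalent. Then there are a unital Banach algebra $L$, namely $M_n(A_2)$, and full idempotents $e_1,e_2\in L$ such that we may identify $A_i$ with $e_iLe_i$. If $A_1\cong A_2$, we take $L=A_2$ and $e_1=e_2=1$. By Corollary~\ref{cor:automatic}, there is $R\ge1$ with
\[
R^{-1}\|a\|\le\|a\|_L\le R\|a\|\qquad\text{for }a\in A_i,\ i=1,2,
\]
where $\|\cdot\|$ is the norm of $A_i$.
\end{pgr}

The following is an approximate version of \cite[Definition~3.1]{CGT24}. We do not require the map to be injective or open.

\begin{dfn}
Let $i,j\in\{1,2\}$, let $U\subseteq X_i$ be open, and let $C\ge1$ and $\eps\ge0$. A continuous map $\theta\colon U\to X_j$ is \emph{$(C,\eps)$-realizable} if each point of $U$ has an open neighborhood $U_0\subseteq U$ for which there are $v\in e_jLe_i$ and $w\in e_iLe_j$, with $\|v\|_L,\|w\|_L\le C$, such that
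\[
\|fvg-v(f\circ\theta)g\|_L\le\eps\qquad\text{and}\qquad\|wvg-g\|_L\le\eps
\]
for all contractions $f\in C(X_j)$ and $g\in C_c(U_0)$. We say that $(v,w)$ \emph{realizes $\theta$ on $U_0$}.
\end{dfn}

Partially defined maps are composed on their natural domains. In the next two proofs, $a\approx b$ means that $\|a-b\|_L$ is at most $\eps$ times a constant depending only on $C$ and $R$.

\begin{prp}\label{prp:realizable}
\begin{enumerate}
\item If $S$ is an open bisection of $\cG_i$, then $\beta_S$ is $(R,0)$-realizable.
\item For every $C$ there is $C'$ such that, for all $\eps$, a composition of two $(C,\eps)$-realizable maps is $(C',C'\eps)$-realizable.
\item There is $C$ with the following property. For $\{i,j\}=\{1,2\}$ and every $\eps>0$, the domains of the $(C,\eps)$-realizable maps from open subsets of $X_i$ to $X_j$ cover a dense open invariant subset of $X_i$.
\end{enumerate}
\end{prp}
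\begin{proof}
(1) Take a function $v\in C_c(S)$ with $0\le v\le1$ that equals $1$ near a given arrow, and put $w(\gamma)=v(\gamma^{-1})$.

(2) Let $(v,w)$ realize $\theta$ on $U_0\ni x$, and let $(v',w')$ realize $\theta'$ on $U_0'\ni\theta(x)$. Choose a contraction $h\in C_c(U_0')$ that equals $1$ near $\theta(x)$, and shrink $U_0$ so that $h\circ\theta=1$ on $U_0$. Let $f$ and $g$ be contractions, with $g\in C_c(U_0)$. Then $hvg\approx vg$, and hence
\begin{gather*}
fv'vg\approx fv'hvg\approx v'\big((f\circ\theta')h\big)vg\approx v'v(f\circ\theta'\circ\theta)g,\\
ww'v'vg\approx ww'v'hvg\approx whvg\approx wvg\approx g.
\end{gather*}
So $(v'v,ww')$ realizes $\theta'\circ\theta$ on $U_0$.

(3) Since $e_i$ is full, there are a row $\mathbf s$ with $n$ entries in $e_jLe_i$ and a column $\mathbf t$ with $n$ entries in $e_iLe_j$ such that $\mathbf{st}=e_j$. Then $e=\mathbf{ts}$ is an idempotent in $M_n(A_i)$, and $\varphi(a)=\mathbf ta\mathbf s$ is an isomorphism from $A_j$ onto $eM_n(A_i)e$. Since $e_j$ is full, $e_i$ is a sum of products $ab=(a\mathbf s)e(\mathbf tb)$ with $a\in e_iLe_j$ and $b\in e_jLe_i$. Hence $e$ is full.

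Let $\Omega\subseteq X_i$ be nonempty, open and invariant. Apply Theorem~\ref{thm:intertwiner} to $\varphi$ and $\Omega\times\{1,\dots,n\}$, and shrink the resulting open set to one of the form $O\times\{k\}$. Let $v'$ be the $k$-th entry of the row $\mathbf sv$, and let $w'$ be the $k$-th entry of the column $w\mathbf t$. We have $f\mathbf s=\mathbf s\varphi(f)$ and $w\mathbf{ts}v=wv$. Thus $(v',w')$ shows that $\theta(\,\cdot\,,k)\colon O\to X_j$ is $(C_0,C_0\eps)$-realizable, with $C_0$ independent of $\Omega$ and $\eps$.

As $\eps$ is arbitrary, for each $\eps>0$ the union of the domains of the $(C_0,\eps)$-realizable maps to $X_j$ meets every nonempty open invariant subset of $X_i$. Its saturation is therefore dense. To cover the saturation, compose with maps $\beta_S$ and use (1) and (2).
\end{proof}

When $\eps$ is small relative to $C$, approximate realizability has exact consequences. We write $q\sim q'$ for Murray--von Neumann equivalence of idempotents.

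\begin{prp}\label{prp:exact}
For every $C\geq 1$ there is $\eps>0$ such that every $(C,\eps)$-realizable map $\theta\colon U\to X_j$, with $U\subseteq X_i$, has the following properties.
\begin{enumerate}
\item If $i=j$, then $\theta$ is locally of the form $\beta_S$ for open bisections $S$ of $\cG_i$.
\item If $D\subseteq X_j$ is dense, open and invariant, then $\theta^{-1}(D)$ is dense in $U$.
\item Suppose that $\theta$ is a homeomorphism onto an open set, and that $\theta^{-1}$ is $(C,\eps)$-realizable as well. Then each point of $U$ has a neighborhood $U_0$ such that $1_V\sim1_{\theta(V)}$ in $L$ for all compact open sets $V\subseteq U_0$.
\end{enumerate}
\end{prp}
\begin{proof}
(1) Set $c=(2RC)^{-1}$, and assume that $R\eps\le c/3$. Let $(v,w)$ realize $\theta$ on $U_0$, and note that $v,w\in A_i$. Given $x\in U_0$, apply the defining inequalities to $\delta_x$, using a function $g$ with $g(x)=1$. We get
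\[
\|v\delta_x\|\ge c\qquad\text{and}\qquad\|(f-f(\theta(x)))v\delta_x\|\le c/3
\]
for all contractions $f\in C(X_i)$. We can choose $f$ to vanish at $\theta(x)$ and to equal $1$ on any finite set not containing $\theta(x)$. Hence the part of $v\delta_x$ supported on the arrows with range different from $\theta(x)$ has norm at most $c/3$. This has two consequences:
\begin{enumerate}
\item[(a)] If $\dom(\gamma)\in U_0$ and $|v(\gamma)|>c/3$, then $\ran(\gamma)=\theta(\dom(\gamma))$.
\item[(b)] If $x\in U_0$ is free, then $|v(\gamma)|\ge2c/3$ for some $\gamma\in\cG_ix$, because at most one arrow in $\cG_ix$ has range $\theta(x)$.
\end{enumerate}
The set $\{\gamma:|v(\gamma)|\ge2c/3\}$ is compact, so its image under $\dom$ is closed. By (b), this image contains all of $U_0$. Given $x\in U_0$, we can thus find an open bisection $S$ with $x\in\dom(S)\subseteq U_0$ on which $|v|>c/3$. By (a), we have $\theta=\beta_S$ on $\dom(S)$.

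(2) Otherwise some pair $(v,w)$ realizes $\theta$ on a nonempty open set $U_0$ with $\theta(U_0)\cap D=\emptyset$. Choose $g\in C_c(U_0)$ of norm one, and set $b=vgw\in A_j$. Then $fb\approx0$ for every contraction $f\in C_c(D)$, and so $b\approx0$ by Lemma~\ref{lma:columns}(3). It follows that $g^2\approx(wvg)^2=wbvg\approx0$, which is impossible for small $\eps$.

(3) Choose $U_0$ so that some pair $(v,w)$ realizes $\theta$ on $U_0$ and some pair $(v',w')$ realizes $\theta^{-1}$ on $\theta(U_0)$. Given $V$, put
\[
q=1_V,\quad q'=1_{\theta(V)},\quad a=q'vq,\quad a'=qv'q',\quad d=a'a\in qA_iq.
\]
Then $a\approx vq$, $a'\approx v'q'$ and $d\approx v'vq$. The computation in Proposition~\ref{prp:realizable}(2), with $g=q$ and $h=q'$, shows that $ww'd\approx q$, and that $fd\approx df$ for all contractions $f\in C(X_i)$.

Let $d_0\in C(V)$ be the restriction of $d$ to the unit space. If $x$ is free, then every choice of signs on a finite subset of $\cG_ix$ is implemented by a contraction $f\in C(X_i)$. Compress $\lambda_x(fdf)$ to that subset and average over the signs. This leaves the diagonal, so
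\[
\|\lambda_x(d-d_0)\|\le\sup_{\|f\|\le1}\|fd-df\|.
\]
By Lemma~\ref{lma:columns}(2), we get $d\approx d_0$, and hence $ww'd_0\approx q$. Applying this to $\delta_x$, for $x\in V$, shows that $|d_0|\ge(2RC^2)^{-1}$ on $V$ when $\eps$ is small. Thus, for small $\eps$, the element $a'a$ is invertible in $qLq$. By symmetry, $aa'$ is invertible in $q'Lq'$. Now $b=(a'a)^{-1}a'=a'(aa')^{-1}$ satisfies $ba=q$ and $ab=q'$.
\end{proof}

We come to the main result.

\begin{thm}\label{thm:main}
Let $p\in[1,\infty)\setminus\{2\}$, and let $\cG_1$ and $\cG_2$ be topologically principal, Hausdorff, \'etale groupoids with compact unit spaces $X_1$ and $X_2$. If $\Fp(\cG_1)$ and $\Fp(\cG_2)$ are Morita equivalent as complex algebras, then there are dense open invariant sets $\Omega_i\subseteq X_i$ such that $\cG_1|_{\Omega_1}$ and $\cG_2|_{\Omega_2}$ are equivalent.
\end{thm}
\begin{proof}
Fix $C\ge R$ as in Proposition~\ref{prp:realizable}(3). By Proposition~\ref{prp:realizable}(2), we can fix $\eps>0$ so small that Proposition~\ref{prp:exact}, for a larger constant, applies to all compositions of at most six $(C,\eps)$-realizable maps.

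For $i\ne j$, call a map from an open subset of $X_i$ to $X_j$ \emph{elementary} if it is a restriction of $\beta_T\circ\theta\circ\beta_S$, where $\theta$ is $(C,\eps)$-realizable and $S\subseteq\cG_i$ and $T\subseteq\cG_j$ are open bisections. Elementary maps are closed under composition with maps of the form $\beta_S$. By Proposition~\ref{prp:exact}(1), a composition of two elementary maps in opposite directions is locally of the form $\beta_S$.

Call a homeomorphism between an open subset of $X_1$ and an open subset of $X_2$, in either direction, a \emph{link} if both it and its inverse are elementary. Let $\Omega_i\subseteq X_i$ be the union of the domains of the links that start in $X_i$. This set is open and invariant.

\textbf{Claim 1:} \emph{$\Omega_i$ is dense in $X_i$.}
Let $j\neq i$. By Propositions~\ref{prp:realizable}(3) and~\ref{prp:exact}(2), there is a dense set of points $x\in X_i$ that admit an elementary map $\theta$ defined at $x$ and an elementary map $\theta'$ defined at $y=\theta(x)\in X_j$. We show that each such $x$ belongs to $\Omega_i$.

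Near $x$ we have $\theta'\circ\theta=\beta_S$ for some $S$. After replacing $\theta'$ by $\beta_S^{-1}\circ\theta'$, we have $\theta'\circ\theta=\id$ near $x$. Then $\sigma=\theta\circ\theta'$ fixes $y$, and $\sigma\circ\sigma=\sigma$ near $y$. Moreover, $\sigma$ is given by a bisection near $y$, so it is injective there. Hence $\sigma=\id$ near $y$. Thus $\theta$ and $\theta'$ restrict to mutually inverse homeomorphisms between open neighborhoods of $x$ and $y$, which proves the claim.

\textbf{Claim 2:} \emph{$\cG_1|_{\Omega_1}$ and $\cG_2|_{\Omega_2}$ are equivalent.}
On $\Omega_1\sqcup\Omega_2$, consider the germs of all links and of all maps $\beta_S$, where $S$ is an open bisection of $\cG_1|_{\Omega_1}$ or $\cG_2|_{\Omega_2}$. By the properties of elementary maps noted above, this set of germs is closed under composition and inversion. With the germ topology, it is an \'etale groupoid $\cL$, and both $\Omega_1$ and $\Omega_2$ meet every orbit.

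A topologically principal, Hausdorff, \'etale groupoid is effective, and hence is the groupoid of germs of the maps $\beta_S$; see \cite[Section~3]{Ren08}. Therefore $\cL|_{\Omega_i}\cong\cG_i|_{\Omega_i}$. These two restrictions are clopen in $\cL$ and Hausdorff. So the unit space is closed in $\cL$, which means that $\cL$ is Hausdorff.
\end{proof}

\begin{cor}\label{cor:minimal}
Suppose that $\cG_1$ and $\cG_2$ are minimal. Then $\Fp(\cG_1)$ and $\Fp(\cG_2)$ are Morita equivalent as complex algebras if and only if $\cG_1$ and $\cG_2$ are equivalent.
\end{cor}
\begin{proof}
In Theorem~\ref{thm:main}, minimality forces $\Omega_i=X_i$. Conversely, by the main theorem of \cite{CDW26}, equivalent \'etale groupoids with paracompact unit spaces have reduced $L^p$-operator algebras that are Morita equivalent as Banach algebras. The values of the two pairings span dense ideals, and in a unital Banach algebra a dense ideal is the whole algebra. So this is also a Morita equivalence of complex algebras.
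\end{proof}

For totally disconnected unit spaces, we can keep track of the unit as well.

\begin{thm}\label{thm:ample}
Suppose that $\cG_1$ and $\cG_2$ are minimal, and that $X_1$ and $X_2$ are totally disconnected. Then the following are equivalent:
\begin{enumerate}
\item $\Fp(\cG_1)$ and $\Fp(\cG_2)$ are isomorphic as complex algebras.
\item There are $n\geq1$ and a clopen set $W\subseteq X_2\times\{1,\dots,n\}$ such that $\cG_1\cong(\cG_2\times\cR_n)|_W$ and $1_W\sim1_{X_2\times\{1\}}$ in $M_n(\Fp(\cG_2))$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and run the proof of Theorem~\ref{thm:main} with $L=A_2$ and $e_1=e_2=1$. We have $\Omega_1=X_1$. By Proposition~\ref{prp:exact}(3), there are a clopen partition $V_1,\dots,V_n$ of $X_1$ and links $\rho_k\colon V_k\to W_k\subseteq X_2$ with $1_{V_k}\sim1_{W_k}$ in $L$. Put $W=\bigsqcup_kW_k\times\{k\}$. Send an arrow $\gamma$ from $V_l$ to $V_k$ to $(\rho_k\gamma\rho_l^{-1},(k,l))$, where the product of germs is taken in $\cL$. This defines an isomorphism $\cG_1\cong(\cG_2\times\cR_n)|_W$. In $M_n(L)$, we have
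\[
1_W=\operatorname{diag}(1_{W_1},\dots,1_{W_n})\sim\operatorname{diag}(1_{V_1},\dots,1_{V_n})\sim\operatorname{diag}(1,0,\dots,0).
\]

Conversely, the compression by $1_W$ of a regular representation of $\cG_2\times\cR_n$ is either zero or isometrically equivalent to a regular representation of the restriction to $W$. Hence (2) gives $A_1\cong1_WM_n(A_2)1_W\cong A_2$.
\end{proof}

\section{Algebraic rigidity of dynamical systems}

Let a discrete group $G$ act on a compact Hausdorff space $X$. By \cite[Proposition~6.4]{CGT24}, the reduced crossed product $\Fp(G,X)$ is isometrically isomorphic to $\Fp(G\ltimes X)$. We call the action \emph{topologically free} if the points with trivial stabilizer are dense. The results of Section~5 then apply to $G\ltimes X$.

\begin{cor}\label{cor:actions}
Let $G\curvearrowright X$ and $H\curvearrowright Y$ be minimal, topologically free actions of discrete groups on compact Hausdorff spaces. Then $\Fp(G,X)$ and $\Fp(H,Y)$ are Morita equivalent if and only if $G\ltimes X$ and $H\ltimes Y$ are equivalent. In that case, if $G$ and $H$ are finitely generated, then they are quasi-isometric.
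\end{cor}
\begin{proof}
The first assertion is Corollary~\ref{cor:minimal}. Let $Z$ be the space of arrows from $Y$ to $X$ in a linking groupoid. It is locally compact and Hausdorff, and carries commuting proper actions of $G$ and $H$ with compact quotients $Y$ and $X$. By Gromov's criterion \cite[0.2.C$_2'$]{Gro93}, finitely generated groups with such a coupling are quasi-isometric.
\end{proof}

Two homeomorphisms are \emph{flip conjugate} if the first is conjugate to the second or to its inverse.

\begin{thm}\label{thm:flip}
Let $p\in[1,\infty)\setminus\{2\}$, and let $\sigma$ and $\tau$ be minimal homeomorphisms of Cantor sets $X$ and $Y$. Then the following are equivalent:
\begin{enumerate}
\item $\Fp(\ZZ,X)$ and $\Fp(\ZZ,Y)$ are isomorphic as complex algebras.
\item $\Fp(\ZZ,X)$ and $\Fp(\ZZ,Y)$ are isometrically isomorphic.
\item $\sigma$ and $\tau$ are flip conjugate.
\end{enumerate}
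\end{thm}
\begin{proof}
Only the implication from (1) to (3) needs proof. Let $\cH=\ZZ\ltimes Y$, and take $W=\bigsqcup_kW_k\times\{k\}$ from Theorem~\ref{thm:ample}. The function $f=\sum_k1_{W_k}-1$, regarded as an element of $C(Y,\ZZ)=K_0(C(Y))$, maps to zero in $K_0(\Fp(\ZZ,Y))$. By the $L^p$-version of the Pimsner--Voiculescu sequence \cite[Theorem~6.15]{Phi13}, the kernel of this map consists of the coboundaries. So $f=g-g\circ\tau$ for some $g\in C(Y,\ZZ)$.

We finish with a standard tower argument. Choose a nonempty clopen set on which $g$ is constant. Take a Kakutani--Rokhlin partition over it, so fine that each $1_{W_k}$ is constant on each level. The sum of $f$ over the levels of a tower telescopes to zero. Hence, in each tower, the number of pairs $(E,k)$ such that the level $E$ is contained in $W_k$ equals the number of levels. Matching the levels with these pairs by powers of $\tau$ gives a compact open bisection of $\cH\times\cR_n$ with domain $Y\times\{1\}$ and range $W$. Therefore
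\[
\ZZ\ltimes X\cong(\cH\times\cR_n)|_W\cong\cH.
\]
Thus $\sigma$ and $\tau$ are orbit equivalent with continuous cocycles. For minimal homeomorphisms of the Cantor set, this implies flip conjugacy by Boyle's theorem; see \cite{BT98}.
\end{proof}

The next examples show that neither conclusion of Theorem~\ref{thmA} can be brought closer to the isometric one, even for group actions.

\begin{exas}\label{exa:sharp}
(1) \emph{The dense open sets are needed.} Let $G$ be $\ZZ_4$ or $\ZZ_2\times\ZZ_2$, acting by translation on the cone $X=(G\times[0,1])/(G\times\{0\})$. The action is topologically free. Since $G$ is finite, $\Fp(G,X)$ is the algebraic crossed product, namely
\[
\{a\in C([0,1],M_4):a(0)\in\CC G\},
\]
where $\CC G\subseteq M_4$ through the regular representation. For both groups, $\CC G$ is conjugate to the algebra of diagonal matrices, so the two crossed products are isomorphic. The groupoids are not equivalent, because their nontrivial isotropy groups are not isomorphic.

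(2) \emph{Equivalence cannot be replaced by isomorphism.} Let $\alpha\in\TT$ have infinite order, and let $B=\Fp(\ZZ,\TT)$ for the rotation by $\alpha^2$. Put $G=\ZZ\times\ZZ_2$. The product of this rotation with the translation action of $\ZZ_2$ is a free, minimal action of $G$ on $\TT\times\ZZ_2$, and its crossed product is $M_2(B)$.

Now let $G$ act on $\TT$ through the rotations by $\alpha$ and $-1$. This action is also free and minimal. In its crossed product $A$, let $z$ be the coordinate function, let $u$ be the generator of $\ZZ_2$, and put $e=(1+u)/2$. Then $zez^{-1}=1-e$, so $A\cong M_2(eAe)$. The corner $eAe$ is generated by the compressions of the even functions and of $\ZZ$. In the regular representation at $x\in\TT$, the element $e$ is the contractive projection onto the $\ZZ_2$-invariant vectors, and there these generators act by the regular representation of $B$ at $x^2$. Hence $eAe\cong B$ and $A\cong M_2(B)$. The two actions are not continuously orbit equivalent, since only one of the two spaces is connected.
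\end{exas}

\section{Tensor products of $L^p$-Cuntz algebras and the Cuntz splice}

Our last applications combine Corollary~\ref{cor:minimal} with the classification of the groupoids of shifts of finite type.

\begin{pgr}\label{pgr:sft}
Let $N$ be an irreducible square matrix of nonnegative integers that is not a permutation matrix. The groupoid $\cG_N$ of the associated one-sided edge shift is amenable, minimal and topologically principal, and its unit space is a Cantor set. Each isotropy group is trivial or isomorphic to $\ZZ$, and both cases occur. Write $\mathrm{BF}(N)$ for the cokernel of $1-N^t$ over $\ZZ$. We use two known results.
\begin{enumerate}
\item[(a)] (Matsumoto--Matui \cite{MM14}; see \cite[Corollary~5.2]{Mat16}.) The groupoids $\cG_N$ and $\cG_{N'}$ are equivalent if and only if $\mathrm{BF}(N)\cong\mathrm{BF}(N')$ and $\det(1-N)=\det(1-N')$. By \cite{Fra84}, this holds if and only if the two-sided shifts are flow equivalent.
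\item[(b)] (Matui \cite[Section~5]{Mat16}.) If $\cG_{N_1}\times\dots\times\cG_{N_m}\cong\cG_{N_1'}\times\dots\times\cG_{N_n'}$, then $m=n$ and, after reordering, $\mathrm{BF}(N_k)\cong\mathrm{BF}(N_k')$ for all $k$.
\end{enumerate}
The $1\times1$ matrix $(d)$ gives the Cuntz groupoid $O_d$, and $\cO_d^p\cong\Fp(O_d)$ by \cite{GL17}. By \cite[Theorem~7.6]{CGT24}, the spatial and the maximal tensor product of $\cO^p_{d_1},\dots,\cO^p_{d_n}$ are both isometrically isomorphic to $\Fp(O_{d_1}\times\dots\times O_{d_n})$. We write $\otimes^p$ for either of them.
\end{pgr}

\begin{thm}\label{thm:cuntz}
Let $p\in[1,\infty)\setminus\{2\}$, and let $c_1,\dots,c_m,d_1,\dots,d_n\ge2$. The complex algebras $\cO^p_{c_1}\otimes^p\cdots\otimes^p\cO^p_{c_m}$ and $\cO^p_{d_1}\otimes^p\cdots\otimes^p\cO^p_{d_n}$ are Morita equivalent if and only if $m=n$ and the two lists agree up to order.
\end{thm}
\begin{proof}
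The condition is clearly sufficient. If the algebras are Morita equivalent, then $\cG=O_{c_1}\times\dots\times O_{c_m}$ and $\cH=O_{d_1}\times\dots\times O_{d_n}$ are equivalent by Corollary~\ref{cor:minimal}. Equivalent groupoids have the same isotropy groups, and the largest rank of an isotropy group is $m$ for $\cG$ and $n$ for $\cH$. So $m=n$. This already distinguishes the tensor powers of $\cO_2^p$.

Partition $\cG^{(0)}$ into the domains of $r$ compact open bisections of the linking groupoid with ranges in $\cH^{(0)}$. As in Theorem~\ref{thm:ample}, this gives $\cG\cong(\cH\times\cR_r)|_W$ for a clopen set $W$. Write $W$ as a disjoint union of $k$ sets, each a product of cylinder sets in one copy of $\cH^{(0)}$. Each of these sets is the range of a compact open bisection with domain $\cH^{(0)}\times\{1\}$. Hence $\cG\cong\cH\times\cR_k$.

Now $O_{d_n}\times\cR_k\cong\cG_N$, where $N$ is the adjacency matrix of a cycle of length $k$ with one edge replaced by $d_n$ parallel edges. We have $\mathrm{BF}(N)\cong\ZZ/(d_n-1)\ZZ$, and the matrix $(d)$ has Bowen--Franks group $\ZZ/(d-1)\ZZ$. The result follows from Paragraph~\ref{pgr:sft}(b).
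\end{proof}

The tensor powers of $\cO_2^p$ are simple, purely infinite and amenable, and their $K$-theory vanishes \cite[Section~8]{CGT24}. So, for $p\ne2$, $K$-theory does not classify such algebras even up to Morita equivalence. For the dense Leavitt subalgebras, Morita invariance of the number of tensor factors is a theorem of Ara and Corti\~nas \cite{AC13}, proved with Hochschild homology.

\begin{cor}
Let $p\in[1,\infty)\setminus\{2\}$, and let $N$ and $N'$ be as in Paragraph~\ref{pgr:sft}. Then $\Fp(\cG_N)$ and $\Fp(\cG_{N'})$ are Morita equivalent if and only if the two-sided shifts of $N$ and $N'$ are flow equivalent. In particular, $\cO_2^p$ is not Morita equivalent to its Cuntz splice $\cO^p_{2-}=\Fp(\cG_N)$, where
\[
N=\begin{pmatrix}2&1&0\\1&1&1\\0&1&1\end{pmatrix}.
\]
\end{cor}
\begin{proof}
Combine Corollary~\ref{cor:minimal} with Paragraph~\ref{pgr:sft}(a). The displayed matrix has $\det(1-N)=1$, while the matrix $(2)$ gives $-1$.
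\end{proof}

For $p=2$, these two algebras are isomorphic by a theorem of R\o rdam \cite{Ror95}. The corollary does not decide the corresponding question for Leavitt path algebras, since an isomorphism of dense subalgebras need not extend to the completions.

In Proposition~\ref{prp:extremal} we used that the image of $\varphi$ is a whole corner. Our methods therefore do not remove contractivity from the non-embedding theorem of \cite{GG26}.

\begin{qst}
Let $p\in[1,\infty)\setminus\{2\}$. Is every bounded homomorphism from $\cO_2^p\otimes^p\cO_2^p$ to $\cO_2^p$ zero?
\end{qst}

\end{document}
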